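# An Optimal 3/2-Approximation for Two-Dimensional Guillotine Strip Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Guillotine Strip Packing (GSP), $n$ rectangles must be packed into a strip of given width so that edge-to-edge cuts can separate them, and the height is to be minimized. No polynomial time algorithm has a ratio below $3/2$ unless $\mathsf{P}=\mathsf{NP}$. The best known ratio was $3/2+\varepsilon$, in time $n^{O_\varepsilon(1)}$, due to Khan, Lonkar, Maiti, Sharma and Wiese. We remove the $\varepsilon$: we compute a guillotine packing of height at most $\frac32\mathrm{OPT}$ with $O(n^4\log(nh_{\max}))$ arithmetic operations. This determines the polynomial time approximability of GSP exactly.

## 1 Introduction

An instance of Strip Packing (SP) consists of an integer $W$ and a set $I$ of $n$ rectangles, called *items*, with positive integral widths $w_i\le W$ and heights $h_i\le h_{\max}$. The items are to be placed in $[0,W]\times[0,\infty)$, without rotation or overlap, using as little height as possible. In Guillotine Strip Packing (GSP) we admit only *guillotine packings*, in which repeated edge-to-edge axis-parallel cuts separate all items without damaging any. This is how glass, wood and paper are commonly cut. We write $\mathrm{OPT}$ for the smallest height of a guillotine packing.

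For both problems, a ratio below $3/2$ would solve Partition (Appendix B). For SP the best known ratio is $5/3+\varepsilon$ [8]. For GSP, Steinberg's algorithm [17] has ratio $2$. Khan, Lonkar, Maiti, Sharma and Wiese [13] improved this to $3/2+\varepsilon$ in time $n^{O_\varepsilon(1)}$, and they also gave a pseudo-polynomial time approximation scheme.

These results leave open whether the ratio $3/2$ itself can be attained, as it can for the special case of Bin Packing [16]. We show that it can.

### 1.1 Our Contribution

**Theorem 1.1.** *There is a deterministic algorithm for GSP that computes a guillotine packing of height at most $\frac32\mathrm{OPT}$ with $O(n^4\log(nh_{\max}))$ arithmetic operations.*

The ratio is optimal unless $\mathsf P=\mathsf{NP}$. The constant hidden in the running time is absolute, but it is far too large for practical use.

We keep three ideas from [13]: swapping pieces moves the tall items to the floor, these items can be packed in sorted order, and a thin spare box can take the narrow items that an algorithm fails to place. The analysis in [13] also rounds heights and puts further leftovers into a full-width strip of height $\Theta(\varepsilon)\mathrm{OPT}$. Both steps exceed the bound $\frac32\mathrm{OPT}$, and we replace both.

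In Section 2 we pack all but a tiny area of the items *without any extra height*. We can also insist that certain items are not left over. The remaining leftovers are narrow or flat.

In Section 3 we show that height $\frac32\mathrm{OPT}$ leaves room for two spare boxes, one for each kind of leftover. The box for narrow items has height at least $\mathrm{OPT}/2$, and the vertical lines through it may be completely full. The box for flat items must then pass beside it, so the widest items must never be left over. We arrange these items, and the narrow tall ones, in a form that can be packed exactly. In the most delicate case they interlock in an L-shape with an unbounded number of stages.

### 1.2 Other related work

Asymptotic approximation schemes are known for SP [12], for GSP with four stages [15], and for guillotine bin packing [2]. In pseudo-polynomial time, SP has ratio $5/4+\varepsilon$ [10] and no ratio below $5/4$ unless $\mathsf P=\mathsf{NP}$ [9]. Han et al. [7] asked whether SP has a $3/2$-approximation.

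Making room for a thin box is central to [8]. For Demand Strip Packing, Eberle et al. [4] obtain $3/2+\varepsilon$ by showing that one can either make room for such a box or sort the tall items. Our case distinction is in a similar spirit.

Section 2 is a guillotine counterpart of the area maximization scheme of Bansal et al. [1]. It uses linear grouping and configurations [5, 12]. Its first step is related to the decomposition of guillotine packings into boxes and L-compartments in [14]. L-shaped packings of long items were introduced for geometric knapsack in [6]; see [11] for recent progress on that problem.

## 2 Packing almost all rectangles without extra height

Rectangles are open sets. The *range* of a placed rectangle is its projection onto the $x$-axis. For a family $\mathcal S$, we write $w(\mathcal S)$ and $h(\mathcal S)$ for the sums of the widths and of the heights.

A guillotine packing has a binary *cutting tree* whose nodes are rectangular *pieces*. Each inner piece is divided by one cut, and each leaf is a packed rectangle or is empty. Exchanging the two parts of a cut gives another guillotine packing.

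A family *fits into* $w\times h$ if it has a guillotine packing in a box of that size. Its members may be pieces, which move together with their contents. Appendix A contains three elementary tools. We use the first, Lemma A.1, without further mention.

**Definition 2.1 (L-packing).** Consider boxes, each labelled as a *row* or a *column* and each containing a guillotine packing. An *L-packing* into $1\times H$ places them one after another. For a row we cut a slice of its height off the top of the remaining rectangle. For a column we cut a slice of its width off the left. Each box must fit into its slice.

Every L-packing is a guillotine packing.

**Lemma 2.2.** *Suppose that each box fits into $1\times H$, the rows have total height at most $H$, and the columns have total width at most $1$. For a row $r$, let $D(r)$ be the total height of the rows at least as wide as $r$. Consider the condition*

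$$\text{the columns higher than } H-D(r) \text{ have total width at most } 1-w(r). \tag{$*$}$$

*(a) An L-packing exists if and only if $(*)$ holds for every row. It can be found in linear time once rows are sorted by width and columns by height.*

*(b) Assign disjoint subintervals of $[0,1]$ to the columns, and nested subintervals to the rows at least as wide as $r$, with lengths equal to the widths. If for every $x$ the boxes whose intervals contain $x$ have total height at most $H$, then $(*)$ holds for $r$.*

*Proof.* In (b), the rows counted in $D(r)$ all cover the interval of $r$. A column higher than $H-D(r)$ must therefore avoid this interval. This also proves necessity in (a), by pushing the rows of an L-packing to the right wall.

For sufficiency, let $r$ be the widest remaining row and $k$ the highest remaining column. If $k$ would still fit below $r$, place $r$. Otherwise $k$ and all earlier columns are higher than $H-D(r)$, so by $(*)$ the row $r$ still fits after we place $k$. Either way, every remaining box fits into the remaining rectangle. ∎

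For the rest of this section, fix $\varepsilon>0$ and scale the target box to the unit square. We are given $n$ rectangles. Some are *prescribed rows*, some are *prescribed columns*, at most three others are *protected*, and the rest are *ordinary*. We assume:

> **(A)** The rectangles have an L-packing into the box in which each prescribed rectangle is a row or a column by itself, as prescribed.

Let $\varepsilon=\delta_0>\delta_1>\cdots$ be a fixed sequence that decreases sufficiently fast. Every rectangle has two side lengths. So for some $i\le 2/\varepsilon$, the ordinary rectangles with a side length in $(\delta_{i+1},\delta_i]$ have total area at most $\varepsilon$. We discard them and put $\delta=\delta_i$ and $\mu=\delta_{i+1}$. Thus we may take $\mu$ as small as we need in terms of $\delta$ and $\varepsilon$. Each remaining ordinary rectangle is

- *large*, if both sides exceed $\delta$;
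- *horizontal*, if $w>\delta$ and $h\le\mu$;
- *vertical*, if $w\le\mu$ and $h>\delta$; or
- *small*, if both sides are at most $\mu$.

The large and the protected rectangles are *special*. There are at most $\delta^{-2}+3$ of them.

Stack the horizontal rectangles by non-increasing width. The stack has height at most $1/\delta$. Cut it into *parts* of height $\varepsilon$, starting at the widest end. For $j\ge2$, *class $j$* consists of the rectangles lying entirely in part $j$, and $\hat w_j$ is their largest width. The horizontal rectangles in no class have area at most $\varepsilon+\mu/(\varepsilon\delta)=O(\varepsilon)$.

A *container of class $j$* has width $\hat w_j$, and its height is a multiple of $\mu$. The *deficit* of class $j$ is $\hat w_j$ times the amount, if positive, by which the total height of the class exceeds that of its containers. Vertical classes are defined symmetrically. In an *area container* both sides are multiples of $\mu$. The deficit of the small rectangles is the amount, if positive, by which their area exceeds that of the area containers.

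**Lemma 2.3 (Structural lemma 1).** *Under (A), there is an L-packing that consists of the prescribed rows and columns and of further rows and columns, which together are guillotine arrangements of all special rectangles and at most $N$ containers. The deficits sum to $O(\varepsilon)$, and $N$ depends only on $\delta$ and $\varepsilon$.*

### 2.1 Proof of Structural Lemma 1

**Reducing to few boxes.** Take a cutting tree that begins with the cuts of the L-packing, and call the successive remaining rectangles its *spine*. The *skeleton* consists of the spine and of all pieces that contain a special rectangle, or both a horizontal and a vertical one. It is a subtree containing the root.

The leaves of the skeleton are disjoint. Except for the end of the spine, each contains a special rectangle or has area above $\delta^2$. So there are $O(\delta^{-2})$ leaves. A maximal piece outside the skeleton is a prescribed row or column, or is *flat* (without vertical rectangles), or is *narrow* (without horizontal ones).

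Break the skeleton at its leaves and branching nodes. Also break it wherever a horizontal cut splits off a non-skeleton piece containing a vertical rectangle, or a vertical cut splits off one containing a horizontal rectangle. Such a cut shortens a side by more than $\delta$, so a path has at most $2/\delta$ of them. We obtain at most $M=O(\delta^{-3})$ paths. Along each path, every step cuts off a prescribed rectangle, a flat row or a narrow column.

Let $\gamma=\varepsilon/M$, and treat each path as follows.

1. Subdivide its flat rows by horizontal lines so that they form consecutive batches of height $\gamma$, the last possibly lower. Drop the rectangles crossed by these lines.
2. Drop the first batch.
3. Merge every other batch into one flat row, and cut it off at the moment when its first row was cut off.

Do the same with the narrow columns.

Just after batch $j$ is cut off in the new order, the flat rows have used height at most $(j-1)\gamma$. The old order had used this much before starting that batch. The same holds for columns. Hence the remaining rectangle is always at least as wide and as high as before, and all steps remain possible.

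We have dropped area at most $M(2\gamma+2\mu/\gamma)=O(\varepsilon)$. Only $O(M/\gamma)$ flat and narrow boxes remain.

**Dividing the boxes into containers.** Consider a flat box; narrow boxes are symmetric. A horizontal line through it meets at most $1/\delta$ horizontal rectangles, each in a slice that belongs to some part of the stack. For a slice from part $j-1$, record the number $j$, provided class $j$ is nonempty. The slice has width at least $\hat w_j$. Call the recorded multiset the *configuration* of the line. The number of configurations is bounded in terms of $\delta$ and $\varepsilon$.

Replace the box by one shelf per configuration, whose height is the measure of the lines with that configuration. Cut each shelf into one container for each entry and one area container filling the rest. Let $N$ bound the total number of containers.

The containers of a nonempty class $j$ have total height $\varepsilon$, less the height of the dropped slices of part $j-1$. Those slices have width at least $\hat w_j$. The area containers have at least the area of the small rectangles that were not dropped. So the deficits sum to at most the dropped area. Rounding down to multiples of $\mu$ adds at most $2\mu N=O(\varepsilon)$. ∎

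### 2.2 Algorithm

We enumerate all choices of at most $N$ containers, together with all ways to arrange them and the special rectangles in cutting trees labelled as rows or columns. There are $O_\varepsilon(1)$ candidates. For each candidate we compute the bounding boxes of the trees. Using Lemma 2.2(a), we try to L-pack these boxes with the prescribed rectangles.

If this succeeds, we stack each class greedily into its containers. We fill the area containers one after another by Next Fit Decreasing Height (NFDH, Lemma A.3). Beyond the deficits, this loses area at most $2\mu$ per container. We keep the best result. By Lemma 2.3 it omits area $O(\varepsilon)$, and rescaling $\varepsilon$ gives the following.

**Theorem 2.4.** *Under (A), we can compute a guillotine packing into the same box that omits only ordinary rectangles, whose total area is at most $\varepsilon$ times that of the box. The time is $O_\varepsilon(n)$ once the rectangles are sorted by width and by height.*

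## 3 Polynomial time 3/2-approximation

Suppose that, after scaling, $I$ has a guillotine packing in the unit square. An item or piece is *tall* if its height exceeds $1/2$, and *wide* if its width exceeds $1/2$. We use the constants

$$d=10^{-6},\qquad c=\frac d{40},\qquad \sigma=\frac c{4000},\qquad \tau=\frac\sigma{12},$$

$$\kappa_1=\frac\tau{1000},\qquad \kappa_2=\frac{\kappa_1^2}{4096},\qquad \kappa_3=\frac{\kappa_2}{32},\qquad \lambda=\frac{\kappa_3}{32}.$$

For $\theta\in\{\frac12,\frac9{10}\}$ and $\varphi\in[\frac12,1]$, define

$$T=\{i: w_i\le\lambda,\ h_i>\theta\},\qquad V=\{i: w_i>\varphi,\ h_i\le\tfrac12\}.$$

The two *spare boxes* are $B$, of size $\lambda\times\theta$, and $F$, of size $\varphi\times\lambda$. Order $T$ by increasing height, breaking ties by index. A *block* is a set of consecutive items of $T$, placed side by side and regarded as one rectangle.

**Lemma 3.1 (Structural lemma 2).** *There are $\theta$ and $\varphi$ such that $I\cup\{B,F\}$ has an L-packing into $1\times\frac32$ with the following properties.*

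- *Each item of $V$ is a row by itself.*
- *Either each item of $T$ is a column by itself, or $T$ is packed as at most three blocks.*

### 3.1 Proof of Structural Lemma 2

**Pillars, caps and towers.** Exchange parts so that the higher part of every horizontal cut is below, and the wider part of every vertical cut is on the right. Then tall pieces stand on the floor and wide pieces touch the right wall.

Starting at the root, cut a piece only if it contains a tall item and is not a leaf. If such a piece is cut horizontally, we call it a *tower*. The upper part is its *own cap*, the $y$-coordinate of the cut is its *level*, and its height is its *top*. The pieces at which we stop, other than caps, are *pillars*. An *$\ell$-tower* is a maximal tower of level less than $\ell$. The following facts are immediate from the construction.

- **(P1)** The pillars are tall, stand side by side, and have total width $1$. Each is a tall item or contains none.
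- **(P2)** The caps tile the rest of the square. They lie above $y=1/2$ and contain no tall item. If the range of a cap overlaps that of another cap or of a pillar, then the range of the upper one contains that of the lower one.
- **(P3)** For $\ell\le1$, the $\ell$-towers have disjoint ranges and tops at least $\ell$. Their pillars are lower than $\ell$. They contain exactly the caps with bottom below $\ell$.

For $s<1/4$, a tower is *$s$-critical* if it is not wide, its level is below $\frac12+s$, and its top is above $1-s$. The own caps of these towers cross $y=3/4$, so their ranges are disjoint.

**Lemma 3.2.** *Consider objects of total width at most $1$. Each has a real value and a weight between $0$ and its width. If the total weight is at least $m>0$, there is a subset $\mathcal S$ such that:*

- *$\mathcal S$ has width at least $m/16$ and weight at least $m^2/64$;*
- *$\mathcal S$ is a single object or has width less than $m/8$;*
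- *if $\ell$ is the largest value in $\mathcal S$, the objects of value at least $\ell$ have total width at least $w(\mathcal S)$.*

*Proof.* If an object of width at least $m/16$ has weight at least $m^2/64$, take it. Otherwise such objects have total weight at most $m/4$. Sort the others by increasing value and form consecutive groups of width in $[m/16,m/8)$, the last possibly narrower.

Ignore each group that is followed by total width less than $m/8$. This removes width less than $m/4$. At most $16/m$ groups remain, of total weight at least $m/2$. Take the heaviest. ∎

When we specify no weights, they equal the widths.

Let $\mathcal K$ be a family of towers with disjoint ranges and $w(\mathcal K)\le 1/2$. Put $\varphi=1-w(\mathcal K)$. Every item wider than $\varphi$ lies in a cap above a member of $\mathcal K$, and so belongs to $V$. We call $\mathcal K$ *covered* if all its members have top at most $1-h(V)$.

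A single non-wide tower is covered. So is a family obtained from Lemma 3.2, applied to non-wide towers with disjoint ranges and with their tops as values. Indeed, the narrowest item of $V$ then lies above a tower of top at least $\ell$. The items of $V$ touch the right wall, so all of them lie above this tower.

We now distinguish three cases. Put $e=1600d$.

#### Case 1: the $e$-critical towers, without a widest one, have total width above $\kappa_3$

The idea is to move some caps on top of other towers. This frees room for a very high spare box.

If the widest $e$-critical tower has width at least $\kappa_3/16$, let $\mathcal K$ consist of it. Otherwise let $\mathcal K$ be the covered family given by Lemma 3.2 with $m=\kappa_3$.

The other $e$-critical towers have total width at least $\kappa_3/2$. Among them choose a family $\mathcal G$ with $\lambda\le w(\mathcal G)\le w(\mathcal K)$. A single tower of width at least $\lambda$ will do; if there is none, collect towers greedily.

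Set $\theta=9/10$ and $\varphi=1-w(\mathcal K)$. Then $h(V)\le e$. We place the items of $V$ as rows, followed by one row of height $\frac32-h(V)$, which we cut vertically at $w(\mathcal K)$.

The left part receives the towers of $\mathcal K$, whose tops are at most $1-h(V)$. Above them we put the caps contained in $\mathcal G$, which fit into $w(\mathcal G)\times\frac12$.

The right part has width $\varphi$. At its top we put $F$ and the items outside $V$ from the caps above $\mathcal K\cup\mathcal G$. These items lie above $y=1-e$, so they fit into $\varphi\times5e$ by Lemma A.3. A height of at least $\frac32-7e>1.48$ remains. We use it for two boxes side by side.

- The first has width $w(\mathcal G)$. It holds the pillars of $\mathcal G$ with $B$ above them, and needs height at most $\frac12+e+\frac9{10}$.
- The second has width $\varphi-w(\mathcal G)$ and holds everything else. The remaining caps with bottom at least $9/10$ form a layer of height $1/10$. Without them, nothing lies above an item of $T$. So we can move $T$ aside as one block, within the same width. Height $11/10$ suffices.

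#### Case 2: there is a suitable covered family

By this we mean a covered family $\mathcal K$ such that, for some $s\in\{d,40d\}$:

1. all members of $\mathcal K$ have top at least $1-s$;
2. the pillars in $\mathcal K$ of height at most $\frac12+s$ have total width $u\ge\kappa_2$;
3. the $40s$-critical towers have total width at most $u/32$, where the member of $\mathcal K$ is not counted if $|\mathcal K|=1$.

Here we put the pillars into a lower layer and most caps into an upper layer.

Set $\theta=1/2$ and $\varphi=1-w(\mathcal K)$. Then $h(V)\le s$. Apply Lemma 3.2 with $m=u$ to the pillars in condition 2, with heights as values. We obtain $\mathcal S$ and $\ell\le\frac12+s$. Put $\ell_0=\frac12+10s$.

Call a tower *low* if it is an $\ell$-tower inside a member of $\mathcal K$, or an $\ell_0$-tower whose range avoids $\mathcal K$. Call a low tower *exceptional* if it is $40s$-critical. If $|\mathcal K|=1$, its member has level at least $\ell$ and is not low. So by condition 3, the caps in exceptional towers fit into $\frac u{32}\times\frac12$.

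We place the items of $V$ as rows, and cut the rest of the box horizontally at $y=\ell+\frac12$.

**The upper layer** has height $1-\ell-h(V)\ge\frac12-2s$. A part of width $w(\mathcal K)$ receives the caps in $\mathcal K$ with bottom at least $\ell$. They fit because $\mathcal K$ is covered. In the other part, of width $\varphi$, we stack:

- the caps with bottom at least $\ell_0$ whose ranges avoid $\mathcal K$, in height $\frac12-10s$;
- the items outside $V$ from the caps above $\mathcal K$, in height $5s$ by Lemma A.3;
- the box $F$.

Their total height is at most $\frac12-4s$. It remains to place the pillars, the caps in low towers, and $B$.

**The lower layer** has height $\ell+\frac12>1$. Replace the items of $T\cap\mathcal S$ in $\mathcal S$ by the longest initial segment of $T$ whose total width is at most $w(T\cap\mathcal S)$. The resulting family $\mathcal S'$ still has heights at most $\ell$, and
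$$w(\mathcal S)\ \ge\ w(\mathcal S')\ \ge\ \frac u{16}-\lambda\ \ge\ \frac u{32}+\lambda .$$

For a number $\ell'\ge\ell$ chosen below, divide the pillars into three groups: $\mathcal S'$, the other pillars of height at most $\ell'$, and the rest. We place the groups side by side, separated by vertical cuts. Each group meets $T$ in a block. On the first group, at height $\ell$, we put $B$ next to the caps in exceptional towers.

*Suppose that no low tower is wide with top above $1-10s$.* Take $\ell'=\ell_0$. The caps in non-exceptional low towers lie between $y=\frac12$ and $y=1-10s$. By Lemma 3.2, the low towers inside $\mathcal K$ have total width at most $u-w(\mathcal S)$. The other low towers consist, at floor level, of pillars lower than $\ell_0$ outside $\mathcal K$. Hence the second group is at least as wide as all low towers together. We put these caps on it at height $\ell_0$, and they reach at most height $1$.

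*Suppose that a low tower $Z$ is wide with top above $1-10s$.* Let $z$ be its level and take $\ell'=\max(\ell,z)$. The range of $Z$ avoids $\mathcal K$, so the second group has width at least $w(Z)$. We put the own cap of $Z$ on it at height $\ell'$. This cap reaches at most $\ell'+1-z\le\ell+\frac12$.

In the original packing, the own cap of $Z$ contains a rectangle of width $w(Z)$ between $y=\ell_0$ and $y=1-10s$. We add this rectangle, as an empty box, to the first entry of the stack in the upper layer. Its height is $\frac12-20s$, and we stack two things in it:

- the other caps in $Z$, which need height at most $10s$;
- the caps in the other non-exceptional low towers, which need width at most $1-w(Z)<w(Z)$ and height at most $\frac12-40s$.

This completes Case 2.

#### Case 3: neither of the previous cases applies

We first show that few caps lie close to the middle line outside a wide tower.

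No $40d$-critical tower has width at least $\kappa_2$. Such a tower would be the widest $e$-critical one, since Case 1 fails, and it would be a suitable family with $s=40d$. Consequently, the $40d$-critical towers have total width at most $\kappa_2+\kappa_3\le2\kappa_2$.

Give each non-wide $(1-d)$-tower a weight, namely the total width of its pillars of height at most $\frac12+d$. If these weights summed to at least $\kappa_1$, Lemma 3.2 would give a covered family with $u\ge\kappa_1^2/64=64\kappa_2$. It would be suitable with $s=d$. So the sum is less than $\kappa_1$.

Call a cap *deep* if it lies in a non-wide $(1-d)$-tower and has bottom below $\frac12+d$. We have shown that **the deep caps fit into $\kappa_1\times\frac12$.**

Throughout this case $\theta=1/2$, and the items of $T$, which are pillars, will be columns by themselves.

To make the items of $V$ into rows, we *unfold* each cap and each pillar without tall items that is wider than $\varphi$. This means that we follow its cutting tree:

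- At a horizontal cut, we continue in both parts.
- At a vertical cut whose right part is wider than $\varphi$, we call the left part a *side piece* and continue in the right part.
- Otherwise we stop and call the current piece a row.

These rows touch the right wall, and each item of $V$ is one of them. The side pieces lie in $0\le x\le1-\varphi$.

Unfold first with $\varphi=1-\tau$. Call a side piece *upper* if its height exceeds $\frac12-c$ and its bottom is at least $\frac12-c$. Upper pieces cross $y=3/4$, so their ranges are disjoint.

**Case 3a: the upper pieces have total width at most $\tau/10$.**

We keep $\varphi=1-\tau$. The caps above one short interval will stay with the pillars. The other caps will move to a new top row, where that interval leaves a gap.

Let $\ell$ be the least number such that the pillars of height at most $\ell$ have total width at least $1/20$. Call a cap *broad* if it is wider than $1/100$. Divide $[\frac58,\frac78]$ into $1/(4\sigma)$ intervals of length $\sigma$. We claim that one of them, $J$, has both of these properties:

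- At least half of $J$ is occupied by pillars of height at least $\ell$.
- The broad caps whose ranges have an endpoint in the interior of $J$ have total height at most $c/4$.

The first property fails for at most $1/(10\sigma)$ intervals. The caps have area at most $1/2$, so the broad caps have total height at most $50$. Hence the second property fails for at most $400/c=1/(10\sigma)$ intervals. This proves the claim.

Classify the non-deep caps whose ranges overlap $J$ as follows. A broad cap is a *path cap* if its range contains $J$, and a *partial cap* otherwise. A non-broad cap with bottom at least $\ell$ is an *inner cap*. Every unfolded cap is a path cap, and all path caps lie above $y=\ell$.

Let $b$ be the bottom of the lowest path cap, or $1$ if there is none. The inner caps, if there are any, fit into a box $r^*$ of size $\frac1{20}\times(b-\ell)$.

*The L-packing.* The columns are the pillars that were not unfolded and the side pieces crossing $y=\frac12-c$. All of them cross this line, so their ranges are disjoint. The rows are:

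- the rows from the unfolding;
- the path caps that were not unfolded;
- $r^*$, if there are inner caps;
- a new row of size $1\times\frac12$.

Leave $r^*$ aside for the moment. The other rows have nested ranges, because the path caps that were not unfolded are nested and lie in $[\tau,1]$. On each vertical line, these rows and the columns have total height at most $3/2$. So Lemma 2.2 applies.

If $r^*$ is present, no pillar was unfolded, and the columns are just the pillars. The rows other than the new one occupy disjoint height intervals in $[\ell,1]$, so all rows together have height at most $\frac32-\ell$. For rows of width at most $1/20$, condition $(*)$ now follows from the choice of $\ell$. For wider rows it is unaffected by $r^*$.

*The new row.* We must still place $B$, $F$, the deep caps, the partial caps, the side pieces that are not columns, and the *remaining caps*, meaning all caps not yet named.

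The remaining caps avoid the pillars of height at least $\ell$ within $J$. So the union of their ranges has length at most $1-\sigma/2$. If there is a wide $(1-d)$-tower, its own cap and the caps above it are path caps. The remaining caps inside it lie between $y=\frac12$ and $y=1-d$. All other remaining caps avoid its range and lie above $y=\frac12+d$. Hence the remaining caps fit into $(1-\frac\sigma2)\times(\frac12-d)$.

Cut the new row vertically at $\tau$. The left part receives $B$, the deep caps and the items in upper pieces. None of these items is tall, so by Lemma A.2 the total width needed is at most $\lambda+\kappa_1+\tau/2\le\tau$.

In the right part, of size $\varphi\times\frac12$, we stack $F$, the partial caps and a shelf of height $\frac12-c$. This is possible because partial caps have width at most $7/8$ and $\lambda+c/4\le c$.

The side pieces that are neither upper nor columns have height at most $\frac12-c$. By Lemma A.2 they fit into $5\tau\times(\frac12-c)$. We put them on the shelf beside the remaining caps. The width needed is $5\tau+1-\sigma/2=\varphi$.

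**Case 3b: the upper pieces have total width above $\tau/10$.**

Here $B$ will stand on some of the upper pieces.

The pieces from which upper pieces were split off are wide and cross $y=3/4$, so they are nested. Let $R$ be the largest. It contains all upper pieces, its height is at most $\frac12+c$, and its top exceeds $1-2c$. Call the cap or pillar containing $R$ the *host*.

Apply Lemma 3.2 with $m=\tau/10$ to the upper pieces, with heights as values. We obtain $\mathcal S$ with $\tau/160\le w(\mathcal S)\le\tau$, and $\ell>\frac12-c$. We now redefine
$$\varphi=w(R)-w(\mathcal S)\ \ge\ 1-2\tau .$$

The narrowest item of $V$ in $R$, if there is one, overlaps in range an upper piece of height at least $\ell$. Then so do all items of $V$ in $R$. Therefore
$$h(V\cap R)\le h(R)-\ell. \tag{1}$$

Unfold afresh with the new $\varphi$, but stop on reaching $R$. Let $\mathcal Q$ be the side pieces split off from those ancestors of $R$ whose bottom is at least $1/3$. Their ranges tile an interval immediately to the left of $R$, and their heights lie between $h(R)$ and $2/3$.

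Call a side piece *short* if it is not in $\mathcal Q$ and does not cross $y=1/3$. A short piece has height at most $1/3$. Otherwise it would lie above $y=1/3$ and cross $y=2/3$. Its parent would then be a wide piece crossing $y=2/3$, hence an ancestor of $R$, and the piece would belong to $\mathcal Q$.

*The L-packing.* The columns are the pillars that were not unfolded and the side pieces crossing $y=1/3$. Their ranges are disjoint. The rows are those from the unfolding, the items of $V\cap R$, and a new row of size
$$\bigl(w(\mathcal Q)+w(R)\bigr)\times\bigl(\ell+\tfrac12\bigr).$$

Regard all rows as touching the right wall, and compare each vertical line with the original packing. On a line through $R$, height $h(R)$ is replaced by at most $h(R)+\frac12$, by (1). On a line through $\mathcal Q$, a height of at least $\ell$ is replaced by $\ell+\frac12$. So the total on each line is at most $3/2$, and Lemma 2.2 applies.

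*The new row.* By (P2), a cap that was not unfolded lies either to the left of the host or below it. Those below it lie between $y=\frac12$ and $y=\frac12+c$.

The caps to the left of the host lie in $0\le x\le\tau$. None of them is in a wide $(1-d)$-tower: the own cap of that tower would lie above the host, whose top exceeds $1-d$. So each of them is deep or has bottom at least $\frac12+d$.

Cut the new row vertically into parts of widths $w(\mathcal Q)$, $w(\mathcal S)$ and $\varphi$. The first part receives $\mathcal Q$. The second receives $\mathcal S$, with $B$ and the deep caps above it; here $\lambda+\kappa_1\le\tau/160$. In the third part we stack the following.

1. The items of $R$ outside $V$ whose ranges avoid $\mathcal S$. They fit into $\varphi\times(\frac12+c)$.
2. The other items of $R$ outside $V$ that are not inside pieces of $\mathcal S$. They lie within distance $2c$ of the top or the bottom of $R$. By Lemma A.3, height $20c$ suffices.
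3. The items of the caps below the host that are neither unfolded nor deep. By Lemma A.3, height $5c$ suffices.
4. The box $F$.
5. A shelf of height $\frac12-d$. It holds the non-deep caps to the left of the host and the short pieces. By Lemma A.2, width $\tau+10\tau$ suffices.

The total height is at most $1+27c-d<1-c<\ell+\frac12$. This completes Case 3 and the proof of Lemma 3.1. ∎

### 3.2 Algorithm

We describe a procedure that receives an integer $H\ge h_{\max}$. It either fails or returns a guillotine packing of height at most $\frac32H$, and it does not fail if $H\ge\mathrm{OPT}$.

Divide widths by $W$ and heights by $H$. In Lemma 3.1 we may decrease $\varphi$ until it equals $1/2$ or the width of an item. This leaves $V$ unchanged and only shrinks $F$. We try all such values of $\varphi$, both values of $\theta$, and all ways of treating $T$ as columns or as at most three blocks. These are $O(n^3)$ guesses.

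For each guess, we apply Theorem 2.4 to the box $1\times\frac32$ with $\varepsilon=\lambda^2/12$. The items of $V$ are prescribed rows. The items of $T$ are prescribed columns or form protected blocks. All other items, and $B$ and $F$, are ordinary.

If $H\ge\mathrm{OPT}$, then (A) holds for some guess by Lemma 3.1. For that guess the omitted area is at most $\lambda^2/8$. The spare boxes each have area at least $\lambda/2$, so both are packed. We place the omitted items in them.

- The omitted items higher than $\lambda/2$ have total width at most $\lambda/4$. They are not in $T$, so their heights are at most $\theta$. We put them side by side into $B$.
- The other omitted items are not in $V$, so their widths are at most $\varphi$. By Lemma A.3, NFDH packs them within height $\lambda^2/2+\lambda/2\le\lambda$. We put them into $F$.

We return a packing as soon as some guess places all items. After one initial sorting, each guess takes time $O(n)$.

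The height needed for a cutting tree is formed from item heights by sums and maxima, so $\mathrm{OPT}$ is an integer. Binary search between $h_{\max}$ and $\sum_i h_i$ finds a value $H$ at which the procedure succeeds, while $H=h_{\max}$ or the procedure fails at $H-1$. In both cases $H\le\mathrm{OPT}$. This proves Theorem 1.1. ∎

## 4 Conclusion and Open problems

The best polynomial time approximation ratio for GSP is exactly $3/2$, unless $\mathsf P=\mathsf{NP}$. Our proof relies on the cutting tree throughout, so it does not improve the ratio $5/3+\varepsilon$ for general SP. Whether SP admits ratio $3/2$, or even $3/2+\varepsilon$, remains open. It would also be interesting to attain $3/2$ for GSP with a practical algorithm, or when items may be rotated.

## A Tools

**Lemma A.1.** *Take a subfamily of a guillotine packing, or a family of disjoint pieces of its cutting tree. If it lies in a horizontal slab of height $h$, and the union of its ranges has length at most $w$, then it fits into $w\times h$.*

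*Proof.* The original cuts separate the family. Contract to a point each interval of the $x$-axis that meets no range. This map is monotone and translates each member, so it takes cuts to cuts, some of which become redundant. ∎

**Lemma A.2.** *If a family fits into $w\times1$ and its members have height at most $b$, where $b\ge1/3$, then it fits into $5w\times b$.*

*Proof.* The members crossing $y=1/3$ have disjoint ranges, so they fit side by side into $w\times b$. The same holds for $y=2/3$. All others lie in three slabs of height $1/3$. ∎

NFDH sorts rectangles by non-increasing height and places them from left to right on shelves. It opens a new shelf whenever the next rectangle does not fit. Its packings are guillotine packings. The following bounds are standard [3].

**Lemma A.3.** *(a) Rectangles of width at most $w$, height at most $h$ and total area $A$ fit into $w\times(2A/w+h)$. In particular, if $w\ge1/2$ and they come from a packing of a $1\times s$ slab, they fit into $w\times5s$.*

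*(b) If all their sides are at most $\mu\le\min(w,h)$, then NFDH packs into $w\times h$ either all of them or an area of at least $(w-\mu)(h-\mu)$.*

*Proof.* Let $H_j$ be the height of shelf $j$. Shelf $j$ and the first rectangle of shelf $j+1$ together have area at least $wH_{j+1}$. Summing over $j$ gives (a).

In (b), suppose that shelf $k+1$ is the first that does not fit. Each shelf $j\le k$ holds area at least $(w-\mu)H_{j+1}$, and $H_2+\dots+H_{k+1}\ge h-\mu$. ∎

## B Hardness

We recall the known lower bound; see, for example, [13]. Given a Partition instance $a_1,\dots,a_n$ with sum $2W$, where we may assume $a_i\le W$, take items of width $a_i$ and height $1$. If the numbers split into two equal halves, two shelves give a guillotine packing of height $2$. Conversely, a packing of height below $3$ can be pushed down to height $2$, and then yields such a split. Hence a polynomial time algorithm with ratio below $3/2$ implies $\mathsf P=\mathsf{NP}$.
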